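\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theo*}{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\symb}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Cohomology of the closed Bruhat-Tits strata for $\mathrm{GU}(1,n-1)$ at a ramified prime by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\parbox{15cm}{\small
\textbf{Abstract} : \it We give a short proof of Muller's theorem on the $\ell$-adic cohomology of the closed Bruhat-Tits strata of the $\mathrm{GU}(1,n-1)$ Shimura variety at a ramified prime, including the actions of the finite symplectic group and of the Frobenius. The strata have quotient singularities, so their cohomology is pure and can be studied by counting points. One elementary count of Lagrangian subspaces gives both the Harish-Chandra restrictions of the cohomology and the dimension of its endomorphism algebra. The theorem follows by induction. The cohomology of Coxeter varieties is not used.}
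\end{center}

\tableofcontents

\vspace{1cm}

\noindent\textbf{\textsc{Introduction:}} The supersingular locus of a Shimura variety can often be assembled from Deligne-Lusztig varieties, and finite groups of Lie type then act on the cohomology of the pieces. For $\mathrm{GU}(1,n-1)$ at an odd ramified prime, Rapoport, Terstiege and Wilson \cite{RTW} identified these pieces, the closed Bruhat-Tits strata, with certain projective varieties $S_\theta$ attached to symplectic groups. A character formula for such varieties was obtained in \cite{HLZ}. The individual cohomology groups of $S_\theta$ were computed by Muller, partially in \cite{Mu22} and completely in \cite{Mu24}. The purpose of this paper is to give a simpler proof of his result, which we now state.

Fix a power $q$ of an odd prime, an integer $\theta\geq 0$ and a $2\theta$-dimensional symplectic space $V$ over $\F_q$. Denote by $\mathcal L$ the variety of Lagrangian subspaces of $V$ and by $F$ its Frobenius endomorphism. For two Lagrangians, write $U\sim U'$ if $U\cap U'$ has codimension at most $1$ in $U$. Then
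$$S_\theta:=\{U\in\mathcal L \mid U\sim F(U)\}$$
is a closed subvariety of $\mathcal L$, stable under $G_\theta:=\Sp(V)\simeq \Sp(2\theta,\F_q)$. We write $\rho_S$ for the unipotent representation of $G_\theta$ with Lusztig symbol $S$.

\begin{theo*}[Muller]
\leavevmode
\begin{enumerate}[label=\upshape(\arabic*),topsep=0pt]
\item We have $\HH^k(S_\theta,\overline{\mathbb Q_\ell})=0$ for every odd $k$.
\item Let $0\leq i\leq\theta$. As a representation of $G_\theta$,
$$\HH^{2i}(S_\theta,\overline{\mathbb Q_\ell})\simeq
\bigoplus_{s=0}^{\min(i,\theta-i)}\rho_{\symb{s&\theta+1-s\\0&}}
\;\oplus
\bigoplus_{s=0}^{\min(i-1,\theta-1-i)}\rho_{\symb{0&s+1&\theta-s\\ \phantom{0}&&}},$$
and $F$ is the scalar $q^i$ on the first sum and the scalar $-q^i$ on the second.
\end{enumerate}
\end{theo*}

The proof in \cite{Mu24} stratifies $S_\theta$ by Coxeter varieties. It takes their cohomology from Lusztig \cite{Lu76}, identifies the symbols that occur, and forms the spectral sequence of the stratification. The differentials are then determined with a resolution of singularities, a second spectral sequence and the hard Lefschetz theorem for intersection cohomology.

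Our proof uses none of these ingredients. We first note that $S_\theta$ is \'etale locally $\mathbb A^\theta/\{\pm1\}$, so that its cohomology is pure. Next, let $K_a$ be the kernel of the projection onto $G_{\theta-a}$ of the stabilizer of an $a$-dimensional isotropic subspace. By counting the Lagrangians $U'\sim U$ according to their position relative to that subspace, we obtain two formulas:
$$\HH^\bullet(S_\theta)^{K_a}\simeq \HH^\bullet(\mathbb P^a)\otimes\HH^\bullet(S_{\theta-a}),
\qquad
\dim\End_{G_\theta}\HH^\bullet(S_\theta)=\binom{\theta+3}{3}+\binom{\theta+1}{3},$$
the first one up to semisimplification of $F$. The first formula determines the non-cuspidal part of the cohomology by induction, and the second leaves no room for a cuspidal part when $\theta\geq 3$. One ambiguity remains for $\theta=2$ and one for $\theta=3$. Both are removed by the value of $\#S_\theta(\F_q)$.

Besides Lang's theorem and general properties of $\ell$-adic cohomology, including Deligne's purity theorem, we rely only on the standard representation theory recalled in Section \ref{Section2}. No statement of \cite{Mu24} is assumed. Several ideas do come from earlier work. The affine chart in Proposition \ref{Purity} is the one Muller uses to study the blow-up of $S_\theta$. Computing cohomology inductively through Harish-Chandra restriction goes back to \cite{Lu76}; see also \cite{Du} and, for the Coxeter variety, \cite{Mu24} Section 3. Lemma \ref{Lang} is a variant of the Shintani descent computations of Asai \cite{As} and Digne-Michel \cite{DM}. Counting points on a product of two Deligne-Lusztig varieties modulo the finite group is an idea of Lusztig \cite{Lu78}.

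\medskip

\noindent\textbf{\textsc{Notations:}} Varieties are identified with their points over an algebraic closure $\F$ of $\F_q$. Cohomology is taken over $\F$ with coefficients in $\overline{\mathbb Q_\ell}$, where $\ell\nmid q$, and we fix an isomorphism $\overline{\mathbb Q_\ell}\simeq\mathbb C$. We write $\Tr(f\mid\HH^\bullet)$ for the alternating sum of the traces of $f^*$. We put $\mathbf G:=\Sp(V_{\F})$. For an $F$-stable subgroup $\mathbf K\subset\mathbf G$, we put $K:=\mathbf K^F$.

\section{The variety $S_\theta$ and purity of its cohomology}

\begin{prop}\label{Purity}
The cohomology of $S_\theta$ satisfies Poincar\'e duality, and every eigenvalue of $F$ on $\HH^k(S_\theta)$ has absolute value $q^{k/2}$.
\end{prop}

\begin{proof}
By \cite{De} (3.3.9) and (3.3.11), both properties hold for any proper variety over $\F_q$ which is \'etale locally the quotient of a smooth variety of a fixed dimension by a finite group. We check this condition.

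Choose a symplectic basis of $V$. Every Lagrangian is transverse to one of the $2^\theta$ coordinate Lagrangians. Those transverse to a given one are the graphs $\Gamma_M$ of the symmetric $\theta\times\theta$ matrices $M$, and they form an open affine space in $\mathcal L$. In this chart $F(\Gamma_M)=\Gamma_{F(M)}$ and $\Gamma_M\cap\Gamma_{M'}\simeq\mathrm{Ker}(M'-M)$. So the intersection of $S_\theta$ with the chart is the inverse image, under the \'etale map $M\mapsto F(M)-M$, of the variety $C$ of symmetric matrices of rank at most $1$.

The morphism $\mathbb A^\theta\to C$, $v\mapsto (v_iv_j)_{i,j}$, is surjective. Hence $\F[C]$ is the subring of $\F[v_1,\ldots,v_\theta]$ generated by the products $v_iv_j$. As $q$ is odd, this is the ring of invariants of $v\mapsto -v$. Thus $C\simeq\mathbb A^\theta/\{\pm1\}$.
\end{proof}

Put $\HH_\theta:=\bigoplus_k\HH^k(S_\theta)$, on which $g\in G_\theta$ acts by $(g^{-1})^*$. Let $\HH_\theta[\lambda]$ be the generalized eigenspace of $F$ for $\lambda$. If it is non-zero, it lies in the single degree $k(\lambda)$ defined by $|\lambda|=q^{k(\lambda)/2}$. For $g\in G_\theta$ and $m\geq1$, the map $gF^m$ is the Frobenius of an $\F_{q^m}$-structure on $S_\theta$, see the proof of \cite{DL} Proposition 3.3. The Lefschetz trace formula therefore gives
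\begin{equation}\label{Trace}
\#S_\theta^{\,gF^m}=\Tr(gF^m\mid\HH^\bullet(S_\theta))=\sum_\lambda(-1)^{k(\lambda)}\lambda^m\,\mathrm{tr}(g^{-1}\mid\HH_\theta[\lambda]).
\end{equation}
The sequences $(\lambda^m)_{m\geq1}$ are linearly independent, so these numbers determine each representation $\HH_\theta[\lambda]$. Note also that $S_\theta$ contains all the rational Lagrangians, whence
\begin{equation}\label{Points}
\#S_\theta^{\,F}=(1+q)(1+q^2)\cdots(1+q^\theta).
\end{equation}

\section{Unipotent representations and their restrictions}\label{Section2}

Let $W_n=\{\pm1\}^n\rtimes\mathfrak S_n$. For $w\in W_\theta$, the Deligne-Lusztig variety $X(w)$ consists of the complete isotropic flags in $V_\F$ which are in relative position $w$ with their image under $F$. The \textbf{unipotent} representations of $G_\theta$ are the irreducible constituents of the groups $\HH^k_c(X(w))$.

\begin{lem}\label{Unipotent}
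All the irreducible constituents of $\HH_\theta$ are unipotent.
\end{lem}

\begin{proof}
Let $\widetilde S\to S_\theta$ be the bundle of complete flags in the tautological Lagrangian. By the projective bundle formula, $\HH_\theta$ embeds in $\HH^\bullet(\widetilde S)$. The relative position of two flags determines the dimension of the intersection of their Lagrangians, so $\widetilde S$ is a union of varieties $X(w)$. The claim follows from the long exact sequences in compactly supported cohomology.
\end{proof}

For $1\leq a\leq\theta$, fix a decomposition
\begin{equation}\label{Decomposition}
V=X\oplus V'\oplus X^*,
\end{equation}
with $X,X^*$ isotropic of dimension $a$ and $V'=(X\oplus X^*)^\perp\simeq X^\perp/X$. The stabilizer of $X$ in $\mathbf G$ is $\mathbf K_a\rtimes\Sp(V'_\F)$, where $\mathbf K_a$ is the subgroup acting trivially on $X^\perp/X$. The group $\mathbf K_a$ is connected, being an extension of $\mathrm{GL}_a$ by the unipotent radical of the stabilizer. If $\rho$ is a representation of $G_\theta$, then $\rho^{K_a}$ is a representation of $\Sp(V')=G_{\theta-a}$. It is the $\mathrm{GL}(a,\F_q)$-invariant part of the Harish-Chandra restriction of $\rho$.

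The next statement combines Lusztig's classification (\cite{Lu77} Theorem 8.2) with the comparison theorem of Howlett and Lehrer \cite{HL}. A textbook account is in \cite{GM} Sections 3.2 and 4.4.

\begin{theo}\label{Classification}
The unipotent representations of $G_\theta$ are parametrized as $\rho_\delta(N)$, where $\delta\geq0$ satisfies $n:=\theta-\delta(\delta+1)\geq0$ and $N\in\mathrm{Irr}(W_n)$. The cuspidal ones are those with $n=0$. Extend $\rho_\delta$ additively to all representations of $W_n$. Then $\rho_\delta(N)^{K_a}=0$ for $a>n$, and
$$\rho_\delta(N)^{K_a}\simeq\rho_\delta(N^{\mathfrak S_a})\qquad\text{for }1\leq a\leq n,$$
where $W_{n-a}$ acts on $N^{\mathfrak S_a}$ through the inclusion $\mathfrak S_a\times W_{n-a}\subset W_n$.
\end{theo}

The irreducible representations of $W_n$ are labelled by the bipartitions $(\alpha,\beta)$ of $n$, and we write $\rho_{\delta,\alpha,\beta}$ for their images under $\rho_\delta$. The label $(\alpha,\emptyset)$ denotes the inflation of the irreducible representation of $\mathfrak S_n$ attached to $\alpha$. The symbol of $\rho_{\delta,\alpha,\beta}$ is obtained by padding with zeros until $\alpha$ has $2\delta+1$ more parts than $\beta$, writing both in increasing order, and adding $0,1,2,\ldots$ to the entries of each row. In particular
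\begin{equation}\label{Symbols}
\rho_{0,(\theta-s,s),\emptyset}=\rho_{\symb{s&\theta+1-s\\0&}},\qquad
\rho_{1,(\theta-2-s,s),\emptyset}=\rho_{\symb{0&s+1&\theta-s\\ \phantom{0}&&}}.
\end{equation}
We need five values of the degree formula (\cite{GM} Section 4.4), two for $G_2$ and three for $G_3$:
\begin{equation}\label{Degrees}
\begin{gathered}
\dim\rho_{0,(1,1),\emptyset}=\tfrac12q(q^2+1),\qquad
\dim\rho_{1,\emptyset,\emptyset}=\tfrac12q(q-1)^2,\\
\dim\rho_{0,(2,1),\emptyset}=\tfrac12q(q+1)(q^3+1),\qquad
\dim\rho_{1,(1),\emptyset}=d,\qquad
\dim\rho_{1,\emptyset,(1)}=q^3d,
\end{gathered}
\end{equation}
where $d:=\tfrac12q(q-1)(q^3-1)$. The following lemma will let us recognize a representation from its restrictions.

\begin{lem}\label{Recognition}
Let $n\geq2$ and let $N,E$ be representations of $W_n$, with $\{\pm1\}^n$ acting trivially on $E$. If $N^{\mathfrak S_a}\simeq E^{\mathfrak S_a}$ as representations of $W_{n-a}$ for all $1\leq a\leq n$, then $N\simeq E$.
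\end{lem}

\begin{proof}
The case $a=1$ shows that the sign change of the last coordinate acts trivially on $N$. So do its conjugates, hence $N$ factors through $\mathfrak S_n$. By hypothesis, the invariants of $N$ and $E$ under any Young subgroup $\mathfrak S_{a_1}\times\cdots\times\mathfrak S_{a_r}$ have the same dimension. The permutation characters attached to Young subgroups span the class functions on $\mathfrak S_n$, so $N\simeq E$.
\end{proof}

\section{Counting points on $S_\theta$ and on $S_\theta\times S_\theta$}

Let $r\in\{1,2\}$. We let $\mathbf G$ act diagonally on $Y:=\mathcal L^r$ and extend $\sim$ to $Y$ componentwise, so that $(S_\theta)^r=\{y\in Y\mid y\sim F(y)\}$. Let $\mathbf K\subset\mathbf G$ be a closed connected $F$-stable subgroup, let $g\in G_\theta$ normalize $\mathbf K$, and let $m\geq1$. Put $\Phi(y):=gF^m(y)$ for $y\in Y$ and $\Phi(x):=gF^m(x)g^{-1}$ for $x\in\mathbf K$. These are Frobenius endomorphisms commuting with $F$, and $\Phi(xy)=\Phi(x)\Phi(y)$. In particular, $F$ permutes the orbits of $\mathbf K^\Phi$ on the finite set $Y^\Phi$.

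\begin{lem}\label{Lang}
Choose a point $y_O$ in each orbit $O$ of $\mathbf K^\Phi$ on $Y^\Phi$. Then
$$\Tr\big(\Phi\mid\HH^\bullet((S_\theta)^r)^K\big)=\sum_O\#\{y'\in F(O)\mid y'\sim y_O\}.$$
\end{lem}

\begin{proof}
Call $t$ the left-hand side. Applying the trace formula to $u\Phi$ for each $u\in K$, we get
$$\#K\cdot t=\#\{(u,z)\in K\times Y\mid u\Phi(z)=z,\ z\sim F(z)\}.$$
By Lang's theorem, each $u$ equals $x^{-1}\Phi(x)$ for exactly $\#\mathbf K^\Phi$ elements $x\in\mathbf K$. So $\#\mathbf K^\Phi\cdot\#K\cdot t$ is the number of pairs $(x,z)\in\mathbf K\times Y$ such that
$$F(x^{-1}\Phi(x))=x^{-1}\Phi(x),\qquad \Phi(xz)=xz,\qquad z\sim F(z).$$
In terms of $h:=xF(x)^{-1}$ and $y:=xz$, these three conditions read respectively
$$\Phi(h)=h,\qquad\Phi(y)=y,\qquad y\sim hF(y).$$
By Lang's theorem again, each $h$ arises from exactly $\#K$ elements $x$. Therefore
$$\#\mathbf K^\Phi\cdot t=\#\{(h,y)\in\mathbf K^\Phi\times Y^\Phi\mid y\sim hF(y)\}.$$
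For $y\in O$, the point $hF(y)$ runs over $F(O)$ and takes each value $\#\mathbf K^\Phi/\#O$ times. The number of $y'\in F(O)$ with $y'\sim y$ does not depend on $y\in O$, and the formula follows.
\end{proof}

The right-hand side is computed by linear algebra. In the next lemma we consider a symplectic space of dimension $2\theta$ over a field $\F_Q$, with a decomposition as in \eqref{Decomposition}. All subspaces and groups are taken over $\F_Q$. We put $[j]:=(Q^j-1)/(Q-1)$. For a subspace $Z$, let $\overline Z$ be the image of $Z\cap X^\perp$ in $X^\perp/X=V'$. The identity $((Z\cap X^\perp)+X)^\perp=(Z^\perp\cap X^\perp)+X$ shows that $\overline{Z^\perp}$ is the orthogonal of $\overline Z$ in $V'$. In particular, if $U$ is Lagrangian then so is $\overline U$. The \textbf{type} of $U$ is the codimension of $U\cap X$ in $X$.

\begin{lem}\label{Count}
The following hold.
\begin{enumerate}[label=\upshape(\arabic*),topsep=0pt]
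\item The orbits of $\mathbf K_a(\F_Q)$ on Lagrangians are the sets $O_{j,B}:=\{U\text{ of type }j\mid\overline U=B\}$, where $0\leq j\leq a$ and $B$ is a Lagrangian of $V'$.
\item If $U$ has type $j$, the number of $U'\in O_{j,B}$ with $U'\sim U$ is $Q^j$ if $B\sim\overline U$, and $0$ otherwise.
\item If $U$ has type $j$, every $U'\sim U$ has type $j-1$, $j$ or $j+1$. There are $[j]$ of type $j-1$ and $Q^{\theta-a+j+1}[a-j]$ of type $j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Bruhat decomposition, each orbit of the stabilizer of $X$ contains a Lagrangian of the form $A\oplus B\oplus(A^\perp\cap X^*)$, with $A\subset X$ and $B$ a Lagrangian of $V'$. Since $\Sp(V')$ preserves this form, the same holds for each orbit of $\mathbf K_a(\F_Q)$. This group preserves the sets $O_{j,B}$, and its subgroup $\mathrm{GL}(X)$ is transitive on the subspaces $A$ of a given dimension. This proves (1).

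Now let $U$ have type $j$, and put $A:=U\cap X$ and $D:=U\cap X^\perp$. Then $A\subset D\subset U$, with $\dim A=a-j$, $D/A=\overline U$ and $D^\perp=U+X$, so that $\dim U/D=j$. To give $U'\sim U$ with $U'\neq U$ is to give a hyperplane $\Pi=U\cap U'$ of $U$, together with one of the $Q$ lines other than $U/\Pi$ in the plane $\Pi^\perp/\Pi$. Observe that if $D\not\subset\Pi$, then $\Pi^\perp\cap X\subset(\Pi+D)^\perp=U$, and consequently $U'\cap X=\Pi\cap A$.
\begin{enumerate}[label={--},topsep=2pt]
\item \textbf{Case $A\not\subset\Pi$.} By the observation, all $Q$ choices of $U'$ have type $j+1$. There are $[\theta]-[\theta-a+j]=Q^{\theta-a+j}[a-j]$ such hyperplanes.

\item \textbf{Case $A\subset\Pi$ and $D\not\subset\Pi$.} By the observation, $U'$ has type $j$. Moreover $\overline\Pi=(\Pi\cap D)/A$ is a hyperplane of $\overline U$, and each hyperplane of $\overline U$ comes from $Q^j$ hyperplanes $\Pi$. Consider the map $U'\mapsto\overline{U'}$ from the $Q+1$ Lagrangians containing $\Pi$ to the $Q+1$ Lagrangians containing $\overline\Pi$. It is surjective, because every vector of $V'$ orthogonal to $\overline\Pi$ lifts to $\Pi^\perp\cap X^\perp$. Hence it is bijective. So this case contributes $Q^j$ elements to each $O_{j,B}$ with $B\sim\overline U$ and $B\neq\overline U$, and none to the other orbits.

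\item \textbf{Case $D\subset\Pi$.} There are $[j]$ such hyperplanes, and $\overline{U'}=\overline U$ since $D\subset U'$. As $U\subset\Pi^\perp\subset U+X$, we have $\Pi^\perp=U\oplus\langle x\rangle$ for some $x\in X$, and $\Pi^\perp\cap X=A\oplus\langle x\rangle$. So $U'=\Pi\oplus\langle x\rangle$ has type $j-1$, and the other $Q-1$ choices have type $j$. Counting $U$ itself, we find $1+(Q-1)[j]=Q^j$ elements of $O_{j,\overline U}$.
\end{enumerate}
Together the three cases give (2) and (3).
\end{proof}

For $a=\theta$, the lemma recovers the well-known intersection numbers of the symplectic dual polar graph, see \cite{BCN} Section 9.4. We can now prove the two formulas of the introduction.

\begin{prop}\label{Restriction}
For $1\leq a\leq\theta$ and all $\lambda$, there is an isomorphism of representations of $G_{\theta-a}$
$$\HH_\theta[\lambda]^{K_a}\simeq\bigoplus_{j=0}^a\HH_{\theta-a}[q^{-j}\lambda].$$
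\end{prop}

\begin{proof}
Apply Lemma \ref{Lang} with $r=1$, $\mathbf K=\mathbf K_a$ and $g\in\Sp(V')$, and put $Q=q^m$. The semilinear map $gF^m$ defines an $\F_Q$-structure on $V_\F$, compatible with the symplectic form and with \eqref{Decomposition}. So Lemma \ref{Count} describes the orbits of $\mathbf K_a^\Phi$ on $\mathcal L^\Phi$. They are the $O_{j,B}$ with $B$ fixed by $gF^m$, and $F(O_{j,B})=O_{j,F(B)}$. By Lemma \ref{Count} (2), the orbit $O_{j,B}$ contributes $Q^j$ if $B\sim F(B)$, that is if $B\in S_{\theta-a}$, and $0$ otherwise. Thus
$$\Tr\big(gF^m\mid\HH^\bullet(S_\theta)^{K_a}\big)=\sum_{j=0}^aq^{jm}\,\#S_{\theta-a}^{\,gF^m}.$$
Expand both sides as in \eqref{Trace} and compare the coefficients of $\lambda^m$. The signs agree because $k(q^{-j}\lambda)=k(\lambda)-2j$, so the two representations have the same character.
\end{proof}

\begin{prop}\label{Norm}
For $\theta\geq1$, we have $\dim\End_{G_\theta}(\HH_\theta)=\binom{\theta+3}{3}+\binom{\theta+1}{3}$.
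\end{prop}

\begin{proof}
Apply Lemma \ref{Lang} with $r=2$, $\mathbf K=\mathbf G$ and $g=1$, and put $Q=q^m$. Call $\theta-\dim (U_1\cap U_2)$ the distance between two Lagrangians. We use Lemma \ref{Count} with $a=\theta$, in which case the type is the distance to $X$. By (1), the orbits of $\Sp(2\theta,\F_Q)$ on pairs of Lagrangians are classified by the distance, so they are $F$-stable. Given $U_1,U_2$ at distance $j$, let $t_{j,l}$ be the number of $U_1'\sim U_1$ at distance $l$ from $U_2$. By (2) and (3), it vanishes for $|j-l|>1$, and
$$t_{j,j-1}=[j],\qquad t_{j,j}=Q^j,\qquad t_{j,j+1}=Q^{j+1}[\theta-j].$$
Choosing first $U_1'$ and then $U_2'$, we find $\sum_lt_{j,l}t_{l,j}$ pairs $(U_1',U_2')\sim(U_1,U_2)$ in the orbit of $(U_1,U_2)$. Therefore
$$\Tr\big(F^m\mid\HH^\bullet(S_\theta\times S_\theta)^{G_\theta}\big)=\sum_{j=0}^\theta Q^{2j}+2\sum_{j=1}^\theta Q^j\,[j]\,[\theta+1-j].$$
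The right-hand side is $P(q^m)$ for a polynomial $P$ independent of $m$. By the K\"unneth formula and Proposition \ref{Purity}, each eigenvalue of $F$ on $\HH^\bullet(S_\theta\times S_\theta)^{G_\theta}=(\HH_\theta\otimes\HH_\theta)^{G_\theta}$ occurs in a single degree, so there is no cancellation on the left. It follows that these eigenvalues are powers of $q$, that they occur in even degrees, and that
$$\dim(\HH_\theta\otimes\HH_\theta)^{G_\theta}=P(1)=\theta+1+2\binom{\theta+2}{3}=\binom{\theta+3}{3}+\binom{\theta+1}{3}.$$
Finally, $\HH_\theta$ is self-dual by Poincar\'e duality, so $(\HH_\theta\otimes\HH_\theta)^{G_\theta}\simeq\End_{G_\theta}(\HH_\theta)$.
\end{proof}

\section{Determination of the cohomology of $S_\theta$}

For $i\in\mathbb Z$, let $M_{n,i}$ be the permutation representation of $\mathfrak S_n$ on the $i$-element subsets of $\{1,\ldots,n\}$, inflated to $W_n$. It is zero unless $0\leq i\leq n$. By Young's rule (\cite{Ja} Section 14), it is the sum of the irreducible representations $((n-s,s),\emptyset)$ for $0\leq s\leq\min(i,n-i)$, each occurring once. Sorting subsets by the size of their intersection with $\{1,\ldots,a\}$ gives
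\begin{equation}\label{Subsets}
M_{n,i}^{\mathfrak S_a}\simeq\bigoplus_{j=0}^aM_{n-a,i-j}.
\end{equation}
Put $M_n:=\bigoplus_iM_{n,i}$. The $\mathfrak S_n$-orbit of a pair of subsets is determined by the sizes of the four parts into which they cut $\{1,\ldots,n\}$. Hence
\begin{equation}\label{Pairs}
\dim\End_{W_n}(M_n)=\binom{n+3}{3}.
\end{equation}

\begin{theo}\label{Main}
Every eigenvalue of $F$ on $\HH_\theta$ is of the form $\pm q^i$ with $i\in\mathbb Z$, and
$$\HH_\theta[q^i]\simeq\rho_0(M_{\theta,i}),\qquad\HH_\theta[-q^i]\simeq\rho_1(M_{\theta-2,i-1}),$$
where the last representation is understood to be zero if $\theta<2$.
\end{theo}

This implies the theorem of the introduction. Indeed, by Proposition \ref{Purity} the odd cohomology then vanishes and $\HH^{2i}(S_\theta)=\HH_\theta[q^i]\oplus\HH_\theta[-q^i]$. Young's rule and \eqref{Symbols} identify the two summands with the two sums in the statement. Both are multiplicity-free, so by Schur's lemma $F$ is semisimple on them. It is therefore the scalar $q^i$ on the first and $-q^i$ on the second.

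\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Unipotent} and Theorem \ref{Classification}, there are representations $N_n^\delta(\lambda)$ of $W_n$, unique up to isomorphism, such that for all $\theta$
$$\HH_\theta[\lambda]\simeq\bigoplus_{n+\delta(\delta+1)=\theta}\rho_\delta\big(N_n^\delta(\lambda)\big).$$
Put $E_n^\delta(\lambda):=M_{n,i}$ if $\delta\in\{0,1\}$ and $\lambda=(-q)^\delta q^i$ for some $i\in\mathbb Z$, and $E_n^\delta(\lambda):=0$ otherwise. We must show that $N_n^\delta(\lambda)\simeq E_n^\delta(\lambda)$, and we do so by induction on $\theta=n+\delta(\delta+1)$. The variety $S_0$ is a point, and $S_1=\mathbb P^1$ has the trivial representation in degrees $0$ and $2$, with eigenvalues $1$ and $q$. So let $\theta\geq2$.

Proposition \ref{Restriction} with Theorem \ref{Classification}, the induction hypothesis, and \eqref{Subsets} give in turn, for $1\leq a\leq n$,
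\begin{equation}\label{Induction}
N_n^\delta(\lambda)^{\mathfrak S_a}\simeq\bigoplus_{j=0}^aN_{n-a}^\delta(q^{-j}\lambda)\simeq\bigoplus_{j=0}^aE_{n-a}^\delta(q^{-j}\lambda)\simeq E_n^\delta(\lambda)^{\mathfrak S_a}.
\end{equation}
We treat the possible values of $n$ in decreasing order.
\begin{enumerate}[label={--},topsep=2pt]
\item \textbf{Case $n\geq2$.} The claim follows from \eqref{Induction} and Lemma \ref{Recognition}.

\item \textbf{Case $n=1$.} By \eqref{Induction}, $N_1^\delta(\lambda)$ and $E_1^\delta(\lambda)$ have the same dimension. This dimension is zero unless $\delta=1$, $\theta=3$ and $\lambda\in\{-q,-q^2\}$, in which case it is one. So each of $\HH_3[-q]$ and $\HH_3[-q^2]$ is either $\rho_{1,(1),\emptyset}$ or $\rho_{1,\emptyset,(1)}$. Let $d_1,d_2\in\{d,q^3d\}$ be their dimensions. The rest of $\HH_3$ is known from the previous case, so \eqref{Trace}, \eqref{Points} and \eqref{Degrees} give
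$$(1+q)(1+q^2)(1+q^3)=1+q^3+(q+q^2)\big(1+\tfrac12q(q+1)(q^3+1)\big)-qd_1-q^2d_2.$$
This simplifies to $d_1+qd_2=(1+q)d$. Hence $d_1=d_2=d$, and both representations are $\rho_{1,(1),\emptyset}$, as required.

\item \textbf{Case $n=0$.} This is the cuspidal part of $\HH_\theta$. If $\theta\geq3$, the previous cases show that the non-cuspidal part is $\rho_0(M_\theta)\oplus\rho_1(M_{\theta-2})$. By \eqref{Pairs}, its endomorphism algebra already has dimension $\binom{\theta+3}{3}+\binom{\theta+1}{3}$. By Proposition \ref{Norm} the cuspidal part is zero, as required.

If $\theta=2$, the non-cuspidal part is $\rho_0(M_2)$. Its endomorphism algebra has dimension $10$, while that of $\HH_2$ has dimension $11$. So $\rho_{1,\emptyset,\emptyset}$ occurs exactly once in $\HH_2$, say in $\HH_2[\lambda]$. Now \eqref{Trace}, \eqref{Points} and \eqref{Degrees} give
$$(1+q)(1+q^2)=1+q^2+q\big(1+\tfrac12q(q^2+1)\big)+(-1)^{k(\lambda)}\lambda\cdot\tfrac12q(q-1)^2,$$
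that is $(-1)^{k(\lambda)}\lambda=-q$. Taking absolute values shows that $k(\lambda)=2$, and so $\lambda=-q$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
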